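\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{algo}[definition]{Algorithm}

\newcommand{\bigo}{\mathcal{O}}
\newcommand{\tO}{\widetilde{\bigo}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\mathrm{pd}}
\newcommand{\lab}{\mathrm{lab}}
\newcommand{\indicator}[1]{\mathbf{1}\!\left[#1\right]}

\title{\bf Approximating Parameterized Pattern Matching\\ in Near-Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The parameterized distance between two strings is their smallest Hamming distance over all bijective renamings of the alphabet. In parameterized matching with mismatches one wants this distance between a pattern of length $m$ and each window of a text of length $n$. When the alphabet and the distances are large, all known algorithms take time at least $nm$.
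We give a randomized algorithm that $(1\pm\eps)$-approximates all the distances in time $\tO(n)$, for every constant $\eps>0$ and every alphabet. The same bound holds for two-dimensional texts. For strings, after $\tO(n)$ preprocessing, we approximate the distance between any two substrings of equal length in polylogarithmic time.
We also show that exact distances need $n^{2-o(1)}$ time under the Orthogonal Vectors hypothesis. Thus renaming makes the exact problem harder than that for Hamming distance, while approximation to any fixed accuracy stays near-linear.
\end{abstract}

\section{Introduction}
Many searches should ignore the names of symbols. A copied piece of code remains a copy after its variables are renamed, and a picture shows the same object after its color map is changed. Baker \cite{Baker} formalized this as \emph{parameterized matching}: given a text $T$ of length $n$ and a pattern $P$ of length $m$, find the substrings of $T$ that equal $P$ up to a bijection of the alphabet. This can be done in near-linear time, for strings \cite{Baker,AFM} and for two-dimensional arrays \cite{AALP}. Since copies are rarely perfect, Apostolico, Erd\H{o}s and Lewenstein \cite{AEL} and Hazay, Lewenstein and Sokol \cite{HLS} studied the version with mismatches. It asks, for each alignment, how many mismatches remain under the bijection that is best for that alignment. This number is the \emph{parameterized distance}.

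A single distance is a maximum weight bipartite matching problem \cite{HLS}. Solving one such problem per alignment takes $\bigo(nm(\sqrt m+\log n))$ time \cite{AEJ}, or $nm^{1+o(1)}$ with almost-linear time flow algorithms \cite{flow}. Faster algorithms need a small threshold, a small alphabet or compressible input. Hazay et al.\ \cite{HLS} find the alignments at distance at most $k$ in time $\bigo(nk^{1.5}+mk\log m)$. The extension of their method to two dimensions loses a further factor equal to the side of the pattern. Saha, Kaowsar, Siyam and Rahman \cite{SKSR} compute all distances over an alphabet of size $\sigma$ in time $\tO(n\sigma^{2.5})$.\footnote{The notation $\tO$ suppresses factors polylogarithmic in $n$. Their exponents do not depend on $\eps$.} Run-length encoded strings are treated in \cite{AEL,AEJ}. For $m=\Theta(n)$, none of these bounds is subquadratic in the worst case.

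Much more is known without renaming. All Hamming distances can be computed in time $\tO(n\sqrt m)$ over any alphabet \cite{Abrahamson}. Karloff \cite{Karloff} approximated them within $1\pm\eps$ in time $\tO(n/\eps^2)$, and later bounds include $\tO(n/\eps)$ \cite{KP} and $\tO(n/\eps^{2/3})$ \cite{FKN}. These algorithms use the fact that Hamming distance is a sum of terms, each determined by one aligned pair of symbols. Parameterized distance is instead the optimum of a global problem. The usual reduction to ordinary matching is Baker's encoding, which replaces each symbol by the offset to its previous occurrence, and it does not preserve distances even roughly. The encodings of $\mathtt{a}^m$ and $\mathtt{b}^{m/2}\mathtt{c}^{m/2}$ differ in one position, while the parameterized distance is $m/2$.

This leaves two questions. The first is posed in \cite{SKSR}: can exact parameterized distances be computed as efficiently as Hamming distances over any alphabet, or does the bijection make the problem harder? The second is whether Karloff's near-linear approximation has a counterpart under renaming. We are not aware of a subquadratic algorithm even for approximation within a constant factor.

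We answer the second question positively, for every fixed $\eps$, in one and two dimensions. We also settle the first one under the Orthogonal Vectors hypothesis: exact distances need essentially quadratic time.

\subsection{Definitions and preliminaries.}
\paragraph{Model.}
We work in the word RAM with words of $\Theta(\log n)$ bits and access to uniformly random integers. The alphabet consists of polynomially bounded integers. As in \cite{Baker}, every symbol is either \emph{static} or a \emph{parameter}, and either class may be empty. A \emph{renaming} is a permutation of the alphabet that fixes the static symbols. High probability means probability at least $1-n^{-c}$, for any prescribed constant $c$.

\paragraph{Parameterized distance.}
For two strings, or two arrays, $X$ and $Y$ of the same shape, let
$$\pd(X,Y)=\min_{\pi}\ \bigl|\{x : \pi(X[x])\neq Y[x]\}\bigr|,$$
where $\pi$ ranges over renamings. The \emph{text-to-pattern distances} are the distances between $P$ and all fragments of $T$ that have the shape of $P$. For $0<\eps\le 1/2$, a $(1\pm\eps)$-approximation of a number $k$ is any number between $(1-\eps)k$ and $(1+\eps)k$.

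\paragraph{Windows and queries.}
We treat both dimensions together. Let $S$ have $n$ cells, numbered $0,\ldots,n-1$ row by row. If $S$ is a string, a \emph{window} is any interval of cells, and its two \emph{coordinates} are its first and last cell. If $S$ is two-dimensional, a window is any subrectangle of a fixed shape $m_1\times m_2$, and its coordinates are its top row and left column.

A \emph{query} consists of two windows $W$ and $W'=W+s$ of the same shape, and asks for the distance between their contents. There are at most $n^3$ queries. Text-to-pattern distances are $\bigo(n)$ queries to the array obtained by writing $P$ after $T$, with its rows padded in the two-dimensional case.

\subsection{Our results.}
Our main result is a data structure for strings. Throughout, $C_\eps=2^{\bigo(\eps^{-4}\log(1/\eps))}$.

\begin{theorem}
\label{th:main}
A string of length $n$ can be preprocessed by a randomized algorithm in time $\tO(n)$, so that the parameterized distance between any two substrings of equal length can be $(1\pm\eps)$-approximated in time $\tO(C_\eps)$. Each fixed query is answered correctly with high probability. In particular, all text-to-pattern distances can be $(1\pm\eps)$-approximated in time $\tO(C_\eps\, n)$.
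\end{theorem}

The proof also covers images.

\begin{theorem}
\label{th:2d}
For a two-dimensional text with $n$ cells and any rectangular pattern, all text-to-pattern distances can be $(1\pm\eps)$-approximated in time $\tO(C_\eps\, n)$, with high probability.
\end{theorem}

Next we turn to exact distances. The following bound does not depend on the size of the pattern. For strings it also follows by combining \cite{HLS} with \cite{flow}.

\begin{theorem}
\label{th:exact}
For a one- or two-dimensional text with $n$ cells and a threshold $k\ge1$, all alignments at distance at most $k$, together with their exact distances, can be found in time $\tO(nk^{1+o(1)})$, with high probability.
\end{theorem}

Finally, we show that approximation is necessary in Theorem~\ref{th:main}. The Orthogonal Vectors hypothesis states that for every $\gamma>0$ there is a $c$ such that no randomized $\bigo(N^{2-\gamma})$-time algorithm decides whether two lists of $N$ vectors from $\{0,1\}^{\lceil c\log N\rceil}$ contain an orthogonal pair, one vector from each list. It follows from the randomized Strong Exponential Time Hypothesis \cite{Williams}.

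\begin{theorem}
\label{th:lower}
Assume the Orthogonal Vectors hypothesis and let $0<\gamma<1$. The text-to-pattern distances for strings cannot be computed exactly in time $\bigo(n^{2-\gamma})$, and cannot be $(1\pm\eps)$-approximated in time $\tO(n/\eps^{1-\gamma})$.
\end{theorem}

We have not optimized $C_\eps$ or the logarithmic factors. Whether near-linear time is possible with polynomial dependence on $1/\eps$ remains open.

\section{Approximation of parameterized distances}
We first recall the connection with matchings. Fix a query $W$, $W'=W+s$. Let $m=|W|$, and in this section let $k$ be the distance to be approximated. We call the cells of $W$ \emph{positions}.

Form a bipartite graph $G$ with a left vertex for each symbol occurring in $W$ and a right vertex for each symbol occurring in $W'$. Position $x$ \emph{lies on} the edge joining the left vertex $S[x]$ to the right vertex $S[x+s]$, and lies \emph{at} both endpoints of this edge. The weight $w_e$ is the number of positions on the edge $e$, and $d_v$ is the number of positions at the vertex $v$. An edge is \emph{legal} if it joins two parameters or two copies of the same static symbol. We write $\nu(\cdot)$ for the maximum weight of a matching of legal edges.

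\begin{lemma}[\cite{HLS}, see also \cite{SKSR}]
\label{lem:matching}
$k=m-\nu(G)$.
\end{lemma}
\begin{proof}
The positions on which a renaming $\pi$ makes no mismatch lie on edges $(a,\pi(a))$, and these form a matching of legal edges. Conversely, such a matching defines a partial injection on the parameters, which extends to a renaming.
\end{proof}

\paragraph{Decomposition.}
We cannot afford to build $G$. Uniformly sampled positions do not suffice either, since $k$ may be far smaller than $m$. We proceed in three stages.

In Section~\ref{sec:local} we write $k$, up to a small relative error, as a sum $\sum_x\varphi(x)$ of bounded terms, each computable from a small piece of $G$. In Section~\ref{sec:labels} we label the cells of every window, using residues modulo primes at logarithmically many scales. The set $B$ of positions where the labels in $W$ and $W'$ differ contains the support of $\varphi$ and has size $\tO(k)$. In Section~\ref{sec:sampling} we sample from $B$. For this we multiply cell numbers by a random factor modulo a prime, which scatters $B$ but still turns every shift into a rotation.

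\paragraph{Useful tools.}
We use two classical facts.
\begin{itemize}
\item \emph{Range trees} \cite{Bentley}. A set of $N$ weighted points in at most three dimensions can be preprocessed in time $N\log^{\bigo(1)}N$, so that the points in any box form a disjoint union of $\log^{\bigo(1)}N$ stored lists, found in time $\log^{\bigo(1)}N$. Within the same time we can thus count the points in a box, add up their weights, or draw one of them uniformly.
\item \emph{Egerv\'ary's theorem} \cite[Chapter~17]{Schrijver}. In a bipartite graph with edge weights $c_{ab}\ge0$ there are numbers $u_v\ge0$ such that $u_a+u_b\ge c_{ab}$ for every edge, and $\sum_v u_v$ is the maximum weight of a matching.
\end{itemize}
We keep a range tree on the occurrences of each symbol of $S$. For any query and any vertex $v$, this lets us compute $d_v$ and draw a uniform position at $v$ in time $\tO(1)$.

\subsection{A local formula for the distance}
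\label{sec:local}
Call a position \emph{suspect} if its edge $e$ is illegal, or if $w_e\le0.9\,d_v$ for some endpoint $v$ of $e$. We construct a function $\varphi$ supported on suspect positions. Let $\eta\le1/20$ be a parameter such that $1/\eta$ is an integer.

\paragraph{First step:}
We remove the edges that every optimal matching must use. For every vertex $v$, draw $\Theta(\eta^{-2}\log n)$ independent uniform positions at $v$. Let $\widetilde w_v(e)$ be $d_v$ times the fraction of them that lie on $e$. Then $\sum_e\widetilde w_v(e)=d_v$. By Hoeffding's inequality and a union bound, with high probability
\begin{equation}
\label{eq:estimates}
|\widetilde w_v(e)-w_e|\le\eta\, d_v\qquad\text{for every edge $e$ and each endpoint $v$ of $e$.}
\end{equation}
We assume \eqref{eq:estimates} from now on. The algorithm draws the sample of a vertex only when it first needs it, and remembers it until the end of the query.

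An edge is \emph{dominant} if it is legal and $\widetilde w_v(e)\ge0.8\,d_v$ at both endpoints. Dominant edges form a matching. A vertex is \emph{free} if it has no dominant edge. Let $Z$ be the set of positions on non-dominant edges. Let $G_0$ consist of the free vertices and the legal edges between them, and put
$$D=\sum_{v\text{ free}}d_v.$$

\begin{lemma}
\label{lem:kernel}
Every position in $Z$ is suspect. Moreover, $k=|Z|-\nu(G_0)$ and $D\le26k$.
\end{lemma}
\begin{proof}
By \eqref{eq:estimates}, a dominant edge has $w_e\ge0.75\,d_v$ at both endpoints, and a legal non-dominant edge has $w_e<0.85\,d_v$ at some endpoint. This gives the first claim.

Let $M$ be a maximum weight matching of legal edges. Suppose that a dominant edge $e=ab$ is not in $M$. The edges of $M$ at $a$ and $b$ weigh at most $(d_a-w_e)+(d_b-w_e)\le\frac23w_e$ in total, so replacing them by $e$ improves $M$, a contradiction. Hence $M$ consists of all dominant edges and a maximum weight matching of $G_0$. Thus $\nu(G)=m-|Z|+\nu(G_0)$, and Lemma~\ref{lem:matching} gives $k=|Z|-\nu(G_0)$.

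Each non-dominant edge $e\in M$ has an endpoint $v$ with $w_e<0.85\,d_v$, and so $w_e\le6(d_v-w_e)$. The $d_v-w_e$ remaining positions at $v$ lie on edges outside $M$. There are exactly $k$ positions on such edges, and each lies at two vertices. Summing over $e$ gives $\nu(G_0)\le12k$, hence $|Z|\le13k$. All positions at a free vertex belong to $Z$, so $D\le2|Z|\le26k$.
\end{proof}

It is therefore enough to find $\nu(G_0)$ with \emph{additive} error $\bigo(\eta D)$.

\paragraph{Second step:}
We reduce the degrees. Let $H$ be the subgraph of $G_0$ that keeps all vertices, and those edges with $\widetilde w_v(e)\ge\eta\, d_v$ at both endpoints. An edge $e=ab$ of $H$ gets the new weight $c_e=\min(\widetilde w_a(e),\widetilde w_b(e))$. Every vertex $v$ has at most $1/\eta$ edges in $H$, and their weights add up to at most $d_v$.

\begin{lemma}
\label{lem:sparse}
$|\nu(H)-\nu(G_0)|\le2\eta D$.
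\end{lemma}
\begin{proof}
Put $c_e=0$ for the edges of $G_0$ outside $H$. By \eqref{eq:estimates}, such an edge has $w_e\le2\eta\, d_v$ at some endpoint $v$. Using \eqref{eq:estimates} also for the edges of $H$, we get $|c_e-w_e|\le2\eta(d_a+d_b)$ for every edge $e=ab$ of $G_0$. Over any matching these errors add up to at most $2\eta D$.
\end{proof}

\paragraph{Third step:}
We approximate $\nu(H)$ by a process in which vertices interact only with their neighbors, for a number of rounds depending only on $\eta$. As observed by Parnas and Ron \cite{PR}, the outcome of such a process at one vertex can be found by exploring a ball around it. The process is the standard projected subgradient method, with the step at $v$ scaled by $d_v$.

For vectors $u$ indexed by the free vertices, with $0\le u_v\le d_v$, define
\begin{align*}
f(u)&=\sum_v u_v+\sum_{ab\in H}\max(0,\,c_{ab}-u_a-u_b),\\
g_v(u)&=1-\bigl|\{v' : vv'\in H,\ c_{vv'}>u_v+u_{v'}\}\bigr|.
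\end{align*}
The function $f$ is convex, $g(u)$ is a subgradient of $f$ at $u$, and $|g_v(u)|\le1/\eta$. Start from $u^0=0$, and let $u_v^{t+1}$ be the point of $[0,d_v]$ nearest to
$$u^t_v-\eta^3d_v\,g_v(u^t).$$
Put $J=\eta^{-4}$ and $\bar u=\frac1J\sum_{t=0}^{J-1}u^t$.

\begin{lemma}
\label{lem:dual}
$\nu(H)\le f(\bar u)\le\nu(H)+\eta D$.
\end{lemma}
\begin{proof}
Summing $c_{ab}\le u_a+u_b+\max(0,c_{ab}-u_a-u_b)$ over a matching shows that $f(u)\ge\nu(H)$ for every $u$ in the domain. Take the vector given by Egerv\'ary's theorem for $H$, and lower every entry larger than $d_v$ to $d_v$. All its constraints still hold, because $c_e\le d_v$ for the edges at $v$. We obtain a vector $u^*$ in the domain with $f(u^*)=\nu(H)$.

Let $\Psi_t=\sum_v(u^t_v-u^*_v)^2/d_v$, so that $\Psi_0\le D$. Moving to the nearest point of $[0,d_v]$ does not increase the distance to $u_v^*$. Hence
\begin{align*}
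\Psi_{t+1}&\le\Psi_t-2\eta^3\sum_v g_v(u^t)\,(u^t_v-u^*_v)+\eta^6\sum_v d_v\,g_v(u^t)^2\\
&\le\Psi_t-2\eta^3\bigl(f(u^t)-\nu(H)\bigr)+\eta^4D.
\end{align*}
We sum over $t<J$, and use $\Psi_J\ge0$ and the convexity of $f$:
$$f(\bar u)-\nu(H)\le\frac1J\sum_{t<J}\bigl(f(u^t)-\nu(H)\bigr)\le\frac{D+J\eta^4D}{2\eta^3J}=\eta D.\qedhere$$
\end{proof}

We now distribute $f(\bar u)$ among the vertices, and then among the positions. For a free vertex $v$ and a position $x$, let
\begin{align*}
f_v&=\bar u_v+\frac12\sum_{v':\,vv'\in H}\max(0,\,c_{vv'}-\bar u_v-\bar u_{v'}),\\
\varphi(x)&=\indicator{x\in Z}-\sum_{\substack{v\text{ free}\\ x\text{ lies at }v}}\frac{f_v}{d_v}.
\end{align*}

\begin{theorem}
\label{th:local}
The function $\varphi$ vanishes on positions that are not suspect, satisfies $|\varphi|\le2$, and
$$\Bigl|\sum_{x\in W}\varphi(x)-k\Bigr|\le78\,\eta k.$$
Each value $\varphi(x)$ can be computed in time $\tO\bigl((1/\eta)^{\bigo(J)}\bigr)$.
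\end{theorem}
\begin{proof}
A position outside $Z$ lies at no free vertex, so $\varphi$ is supported on $Z$, which consists of suspect positions. Since $0\le f_v\le\frac32d_v$, we have $-2\le\varphi\le1$. Exactly $d_v$ positions lie at $v$, and therefore
$$\sum_x\varphi(x)=|Z|-\sum_v f_v=|Z|-f(\bar u).$$
By Lemmas~\ref{lem:kernel}, \ref{lem:sparse} and~\ref{lem:dual}, this differs from $k$ by $|\nu(G_0)-f(\bar u)|\le3\eta D\le78\eta k$.

To test whether an edge is dominant we inspect the samples of its two endpoints. To test whether $v$ is free we check the edge with $\widetilde w_v(e)\ge0.8\,d_v$, if there is one. To list the edges of $H$ at a free vertex $v$ we check the at most $1/\eta$ edges with $\widetilde w_v(e)\ge\eta\, d_v$. Each of these operations takes time $\tO(\eta^{-3})$.

By induction on $t$, the value $u_v^t$ is determined by the numbers $d_{v'}$ and the weighted edge lists of the vertices $v'$ at distance less than $t$ from $v$ in $H$. So $f_v$ is determined by this data within distance $J$ of $v$. We explore these $(1/\eta)^{\bigo(J)}$ vertices and run the recurrence on them in exact rational arithmetic.
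\end{proof}

\subsection{Labels that expose suspect positions}
\label{sec:labels}
Baker's encoding links each cell to the previous occurrence of its symbol. In the example from the introduction only one of these links is broken. We would rather link a cell to a \emph{random} occurrence of its symbol. Random pairings of positions were used for a similar purpose by Butman et al.\ \cite{Butman}, for matching up to an additive shift. Here the links have to depend only on the content of the window, up to renaming, and they need a short description for all windows at once. We obtain both properties by isolating occurrences modulo random primes, a device familiar from the $k$-mismatch problem \cite{PP}.

A \emph{trial} is a prime $q$ together with an offset $\delta\in\{1,\ldots,q-1\}$. Its \emph{buckets} are the sets
$$\{x : S[x]=a,\ x\equiv r\pmod q\},$$
for symbols $a$ and residues $r$. Let $V$ be any set of cells. A cell $x\in V$ is \emph{isolated in $V$} if its bucket contains no other cell of $V$. There is an \emph{arrow} $x\to y$ in $V$ if both cells are isolated in $V$, $S[x]=S[y]$, and $y\equiv x+\delta\pmod q$. In one trial, each cell has at most one outgoing and at most one incoming arrow.

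Let $L=\lceil\log_2n\rceil$. For each \emph{scale} $l=1,\ldots,L$ we draw $\Theta(L^3)$ independent trials, with $q$ uniform among the first $2^{l+2}L$ primes and $\delta$ uniform given $q$. The $j$-th prime is $\bigo(j\log j)$, so $q=\bigo(2^lL^2)$, and a sieve finds all these primes in time $\tO(n)$. Let $\Lambda=\bigo(L^4)$ be the total number of trials.

The \emph{label} $\lab_V(x)$ is a set of \emph{tags}. It contains the tag $(t,y-x)$ whenever $x\to y$ in $V$ in trial number $t$. If $S[x]$ is static, it also contains the tag $S[x]$. For our query we define
$$B=\{x\in W : \lab_W(x)\neq\lab_{W'}(x+s)\}.$$

\begin{lemma}
\label{lem:small}
For every choice of the trials, $|B|\le(4\Lambda+1)k$.
\end{lemma}
\begin{proof}
Fix a trial and delete one cell from a set $V$. Only arrows touching the bucket of this cell can appear or disappear. Such arrows exist only when the bucket has exactly one cell in $V$, and then there are at most two of them. The bucket cannot have exactly one cell in $V$ both before and after the deletion. So the set of arrows changes by at most two elements.

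Delete from $W$ the $k$ positions on which an optimal renaming makes a mismatch, and delete the corresponding cells from $W'$. Two remaining cells of $W$ have equal symbols if and only if the corresponding cells of $W'$ do. Hence the two remaining sets have the same arrows, up to the shift by $s$. It follows that the arrows of $W$ and $W'$ differ, up to this shift, in at most $4k$ elements. So the tags of this trial differ at no more than $4k$ positions.

Static tags differ only at positions on illegal edges, and there are at most $k$ of those.
\end{proof}

\begin{lemma}
\label{lem:detect}
With high probability, for every query, $B$ contains all suspect positions.
\end{lemma}
\begin{proof}
Fix a query and a suspect position $x$ on an edge $e=ab$, where $a$ is the left endpoint. If $e$ is illegal, the static tags differ and $x\in B$. Otherwise we may assume, by the symmetry between $W$ and $W'$, that $w_e\le0.9\,d_a$. Let $A$ be the set of positions at $a$, and let $A'\subseteq A$ consist of those not on $e$. Then $|A'|\ge|A|/10$ and $|A|\ge2$. Consider one trial at the scale $l$ with $2^{l-1}<|A|\le2^l$.

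Fix $y\in A'$. The cells $x$ and $y$ are both isolated in $W$ unless $q$ divides one of the nonzero numbers $x-z$ or $y-z$ with $z\in A$. Each of these numbers has at most $L$ prime divisors. This excludes at most $2|A|L\le2^{l+1}L$ primes, which is at most half of the available ones. For any other $q$ we have $y\not\equiv x\pmod q$, and $\delta\equiv y-x$ holds with probability $1/(q-1)$. Thus $x\to y$ in $W$ with probability $\Omega(2^{-l}L^{-2})$.

These events are disjoint for different $y$. So with probability $\Omega(|A'|\,2^{-l}L^{-2})=\Omega(L^{-2})$ there is an arrow $x\to y$ in $W$ with $y\in A'$. In that case $S[y+s]\neq S[x+s]$, so $x+s\to y+s$ is not an arrow in $W'$, and $x\in B$.

All $\Theta(L^3)$ trials at scale $l$ fail with probability $n^{-\Omega(1)}$, where the exponent is as large as we wish. We conclude by a union bound over at most $n^4$ pairs of a query and a position.
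\end{proof}

The label of a cell depends on the window, so we cannot store all labels explicitly. A \emph{record} is a triple consisting of a cell, a tag and an axis-parallel rectangle. It is \emph{active} for a window if the rectangle contains the coordinates of that window.

\begin{lemma}
\label{lem:records}
In time $\tO(n)$ we can construct $\bigo(\Lambda n)$ records such that, for every window $V$, the active records list each pair $(x,\theta)$ with $x\in V$ and $\theta\in\lab_V(x)$ exactly once, and list nothing else.
\end{lemma}
\begin{proof}
The windows containing a given cell are described by one rectangle, so each static tag needs one record.

Fix a trial. For every symbol $a$ and residue $r$ such that the buckets of $(a,r)$ and $(a,r+\delta)$ are both nonempty, let $U$ be their union. These sets have total size at most $2n$ and can be found by sorting. For $x$ in the first bucket and $y$ in the second, $x\to y$ in $V$ if and only if $V\cap U=\{x,y\}$. It therefore suffices to cover exactly the windows with $|V\cap U|=2$ by $\bigo(|U|)$ disjoint rectangles, on each of which $V\cap U$ is a fixed pair. We then make a record for each rectangle whose pair has one cell in each bucket.

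If $S$ is a string, sort $U$ and add the sentinels $\pm\infty$. For four consecutive elements $x_0<x_1<x_2<x_3$, the window $[i,j]$ meets $U$ in $\{x_1,x_2\}$ if and only if $x_0<i\le x_1$ and $x_2\le j<x_3$. These rectangles are as required.

Suppose that $S$ is two-dimensional. Let $U_j$ be the list of cells of $U$ whose column is in $[j,j+m_2)$, sorted by cell number, with sentinels in rows $\pm\infty$. A window with coordinates $(i,j)$ meets $U$ in a contiguous part of $U_j$. For four consecutive elements $x_0,\ldots,x_3$ of $U_j$, this part is $\{x_1,x_2\}$ if and only if
$$\mathrm{row}(x_0)<i\le\mathrm{row}(x_1)\qquad\text{and}\qquad\mathrm{row}(x_2)\le i+m_1-1<\mathrm{row}(x_3).$$
This is an interval of values of $i$. As $j$ increases, each cell of $U$ enters the list once and leaves it once. We process these $2|U|$ events in order, keeping the list in a balanced search tree. Each event creates and destroys $\bigo(1)$ consecutive quadruples. From its creation until its destruction, a quadruple exists for an interval of values of $j$, possibly empty. The products of the two intervals are the required rectangles.
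\end{proof}

\subsection{Sampling and the algorithm}
\label{sec:sampling}
Fix a prime $p$ with $n<p\le2n$. A \emph{dilation} is a map
$$h(x)=(\alpha x+\beta)\bmod p,\qquad \alpha\in\{1,\ldots,p-1\},\quad\beta\in\{0,\ldots,p-1\}.$$
Random maps of this form are a standard way to scatter a set while keeping its additive structure, for instance in sparse Fourier transforms \cite{GMS}. We combine them with Karp--Rabin fingerprints \cite{KR}. A related combination of modular sampling and fingerprints was used for Hamming distances by Chan et al.\ \cite{CGKKP}.

\begin{lemma}
\label{lem:list}
For a given dilation $h$, we can build in time $\tO(n)$ a structure that, with high probability, does the following for all queries and all integers $1\le\tau\le p$ and $K\ge1$. In time $\tO(K)$ it lists the set $\{x\in B : h(x)<\tau\}$ if this set has at most $K$ elements, and otherwise reports that it is larger.
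\end{lemma}
\begin{proof}
Number the tags that occur in records by distinct positive integers of size $\bigo(\Lambda n)$. For a window $V$ and an interval $I\subseteq[0,p)$, define the polynomial
$$F_{V,I}(z_1,z_2)=\sum_{x\in V:\ h(x)\in I}\ \ \sum_{\theta\in\lab_V(x)}z_1^{h(x)}z_2^{\theta}.$$
Since $h$ is injective on cells, all monomials in this sum are distinct.

Let $s_0=\alpha s\bmod p$. The difference $h(x+s)-h(x)$ equals $s_0$ when $h(x)<p-s_0$, and equals $s_0-p$ otherwise. Suppose that $I$ is contained in one of these two ranges, and let $s_I$ be the corresponding difference. Then $x\mapsto x+s$ is a bijection from $\{x\in W:h(x)\in I\}$ onto $\{x'\in W':h(x')\in I+s_I\}$. Comparing monomials, we see that no $x\in B$ has $h(x)\in I$ if and only if
\begin{equation}
\label{eq:test}
z_1^{p+s_I}F_{W,I}=z_1^{p}F_{W',I+s_I}.
\end{equation}
Over all queries and intervals there are polynomially many such identities, each of polynomial degree. We evaluate them at one random point, modulo a sufficiently large prime of size $n^{\bigo(1)}$. By the Schwartz--Zippel lemma, with high probability every false identity stays false.

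Give a record with cell $x$ and tag $\theta$ the weight $z_1^{h(x)}z_2^\theta$, evaluated at this point. By Lemma~\ref{lem:records}, the value of $F_{V,I}$ is the total weight of the records that are active for $V$ and have $h(x)\in I$. The indicator of a rectangle is a signed sum of four indicators of quadrants. So we replace each record by four signed points, placed at the corners of these quadrants, with third coordinate $h(x)$. The value of $F_{V,I}$ becomes a sum over a three-dimensional box, and a range tree tests \eqref{eq:test} in time $\tO(1)$.

Now split $[0,\tau)$ at $p-s_0$ into at most two intervals. Halve them recursively, depth first, discarding each interval that satisfies \eqref{eq:test}. Every surviving singleton is $\{h(x)\}$ for one $x\in B$, which we find by inverting $h$. We stop once $K+1$ positions have been found. This takes $\bigo(K\log n)$ tests.
\end{proof}

We can now state the algorithm. It lowers the sampling rate until the sample is small, as in \cite{GT}. Let $\tau_0=p$ and $\tau_{i+1}=\lfloor\tau_i/2\rfloor$, where the sequence ends when it reaches $1$.

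\begin{algo}
\label{algo}
\ \\
\textbf{Preprocessing:}
\begin{enumerate}
\item Build the range trees for the symbols, draw the trials, and construct the records.
\item Draw $\Theta(\log n)$ independent uniform dilations, and build the structure of Lemma~\ref{lem:list} for each.
\end{enumerate}
\textbf{Query:}
\begin{enumerate}
\item Set $\eta=1/\lceil156/\eps\rceil$, $\zeta=\eps/(8\Lambda+2)$ and $K=\lceil400/\zeta^2\rceil$.
\item For each dilation $h$, find the first $i$ for which $B_i=\{x\in B:h(x)<\tau_i\}$ has at most $K$ elements, and compute
$$E_h=\frac{p}{\tau_i}\sum_{x\in B_i}\varphi(x).$$
\item Output the median of the numbers $E_h$.
\end{enumerate}
\end{algo}

The set $B$ and the function $\varphi$ are independent of the dilations, so we regard them as fixed in the next lemma.

\begin{lemma}
\label{lem:estimate}
For a uniform dilation $h$, with probability at least $3/4$,
$$\Bigl|E_h-\sum_{x\in B}\varphi(x)\Bigr|\le\zeta|B|.$$
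\end{lemma}
\begin{proof}
If $|B|\le K$, then $i=0$ and there is no error. Assume that $|B|>K$. Let $\rho_i=\tau_i/p$ and $\mu_i=\rho_i|B|$.

For $x\ne y$, the pair $(h(x),h(y))$ is uniform among pairs of distinct residues. So each $x\in B$ belongs to $B_i$ with probability $\rho_i$, and the indicators of two such events have covariance $-\rho_i(1-\rho_i)/(p-1)$. For every real function $\psi$ on $B$ this gives
\begin{equation}
\label{eq:variance}
\mathrm{Var}\sum_{x\in B_i}\psi(x)=\frac{\rho_i(1-\rho_i)}{p-1}\Bigl(p\sum_{x\in B}\psi(x)^2-\Bigl(\sum_{x\in B}\psi(x)\Bigr)^2\Bigr)\le2\rho_i\sum_{x\in B}\psi(x)^2.
\end{equation}

Let $i^*$ be the first index with $\mu_{i^*}\le K/2$. It exists because the last $\mu_i$ is below $1$, and it is positive because $\mu_0>K$. Since $\tau_i/3\le\tau_{i+1}\le\tau_i/2$, we have
$$\mu_{i^*}>\frac K6\qquad\text{and}\qquad\sum_{i\le i^*}\frac1{\mu_i}\le\frac2{\mu_{i^*}}\le\frac{12}K.$$
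By \eqref{eq:variance} with $\psi=1$ and Chebyshev's inequality, $|B_{i^*}|>K$ has probability at most $2\mu_{i^*}/(K/2)^2\le4/K$. Outside this event the algorithm chooses some $i\le i^*$.

For a fixed $i$, the variable $\rho_i^{-1}\sum_{x\in B_i}\varphi(x)$ has mean $\sum_{x\in B}\varphi(x)$. By \eqref{eq:variance} and $|\varphi|\le2$, its variance is at most $8|B|/\rho_i$. It thus deviates from its mean by more than $\zeta|B|$ with probability at most $8/(\zeta^2\mu_i)$. Summing over $i\le i^*$, the total failure probability is at most
$$\frac4K+\frac{96}{\zeta^2K}\le\frac{100}{\zeta^2K}\le\frac14.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorems~\ref{th:main} and~\ref{th:2d}]
Fix a query. With high probability \eqref{eq:estimates} holds, and so do the conclusions of Lemmas~\ref{lem:detect} and~\ref{lem:list}. Then $B$ contains the support of $\varphi$, and Theorem~\ref{th:local} gives
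$$\Bigl|\sum_{x\in B}\varphi(x)-k\Bigr|\le78\eta k\le\eps k/2.$$
By Lemma~\ref{lem:estimate} and the Chernoff bound, with high probability the median is within $\zeta|B|$ of this sum. By Lemma~\ref{lem:small}, $\zeta|B|\le\eps k/2$. The output is therefore a $(1\pm\eps)$-approximation of $k$. This includes the case $k=0$, in which $B$ is empty.

Preprocessing takes time $\tO(n)$. A query makes $\bigo(\log^2n)$ calls to the structures of Lemma~\ref{lem:list} and $\bigo(K\log n)$ evaluations of $\varphi$, where $K=\tO(\eps^{-2})$. Since $J=\bigo(\eps^{-4})$, it takes time $\tO(C_\eps)$. For text-to-pattern distances, in either dimension, we ask $\bigo(n)$ queries and take a union bound.
\end{proof}

\section{Exact distances}
When the distance is small we can list all of $B$ instead of sampling from it. In this section $k$ denotes the threshold.

\begin{proof}[Proof of Theorem~\ref{th:exact}]
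We preprocess as in Algorithm~\ref{algo}. For each alignment we apply Lemma~\ref{lem:list} with $\tau=p$ and $K=(4\Lambda+1)k$. If $|B|>K$, the distance exceeds $k$ by Lemma~\ref{lem:small}.

Otherwise we have listed $B$. We use the first step of Section~\ref{sec:local} with $\eta=1/20$. By Lemmas~\ref{lem:kernel} and~\ref{lem:detect}, $Z\subseteq B$. For each position of $B$ we test in time $\tO(1)$ whether its edge is dominant and whether its endpoints are free. This identifies $Z$. All positions on the edges of $G_0$ belong to $Z$, so we also obtain these edges with their exact weights.

By Lemma~\ref{lem:kernel} the distance is $|Z|-\nu(G_0)$. The graph $G_0$ has at most $K$ edges, of total weight at most $K$. Maximum weight bipartite matching is a minimum cost flow problem. Such a problem with $\bigo(K)$ edges and polynomially bounded integer data can be solved deterministically in time $K^{1+o(1)}$ \cite{flow}. Each alignment thus takes time $\tO(k^{1+o(1)})$.
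\end{proof}

The lower bound uses the fact that a single vertex of a matching can compute a disjunction.

\begin{proof}[Proof of Theorem~\ref{th:lower}]
All symbols below are parameters. For vectors $a,b\in\{0,1\}^d$, define strings of length $3d+2$ by
$$X(a)=\xi_1\cdots\xi_d\ \mathtt{z}^{d+1}\ \mathtt{t}^{d+1},\qquad Y(b)=b_1\cdots b_d\ \mathtt{2}^{d+1}\ \mathtt{0}^{d+1}.$$
Here $\xi_l=\mathtt{z}$ if $a_l=0$, and $\xi_l$ is a separate symbol $\mathtt{e}_l$ if $a_l=1$.

In the graph of this pair, the disjoint edges $(\mathtt{z},\mathtt{2})$ and $(\mathtt{t},\mathtt{0})$ have weight $d+1$ each, and all other edges have total weight $d$. So every maximum weight matching contains these two edges. The only edges disjoint from them are the edges $(\mathtt{e}_l,\mathtt{1})$ with $a_l=b_l=1$. They have weight one and share a vertex. By Lemma~\ref{lem:matching},
$$\pd(X(a),Y(b))=d-1+\indicator{a\text{ and }b\text{ are orthogonal}}.$$

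Given lists $a^0,\ldots,a^{N-1}$ and $b^0,\ldots,b^{N-1}$, put
$$P=X(a^0)\cdots X(a^{N-1}),\qquad T=Y(b^0)\cdots Y(b^{N-1})\,Y(b^0)\cdots Y(b^{N-1}),$$
where each of the $3N$ blocks uses its own copy of the symbols. When $P$ is shifted by $i$ blocks, for $0\le i<N$, the graph is a disjoint union of the graphs of the aligned blocks. The distance is then
$$N(d-1)+\bigl|\{j : a^j\text{ and }b^{(i+j)\bmod N}\text{ are orthogonal}\}\bigr|.$$
Every pair of vectors is aligned for some $i$, so the exact distances reveal whether an orthogonal pair exists.

Since $n=\bigo(Nd)$, an $\bigo(n^{2-\gamma})$-time algorithm would solve Orthogonal Vectors in time $\bigo(N^{2-\gamma/2})$ for $d=\lceil c\log N\rceil$ and every constant $c$. This contradicts the hypothesis. Finally, a $(1\pm\eps)$-approximation with $\eps=1/(3n)$ gives the exact distances after rounding. So time $\tO(n/\eps^{1-\gamma})$ would yield an exact algorithm with running time $\tO(n^{2-\gamma})$, which we have just excluded.
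\end{proof}

\end{document}
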